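\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\SN}{\mathrm{SN}}
\newcommand{\fv}{\operatorname{fv}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\tg}{\operatorname{tg}}
\newcommand{\calls}{\operatorname{Calls}}
\newcommand{\act}{\operatorname{Act}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\id}{\mathtt I}
\newcommand{\ctx}[1]{\mathtt C\langle #1\rangle}
\newcommand{\dn}{{\downarrow}}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case} #1.}
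\newcommand{\subcase}[1]{\par\smallskip\textbf{Subcase} #1.}

\title{A Complete Theory of the Transformations\\ that Preserve Strong Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a $\lambda$-term $t$ can be replaced by a term $u$, in every
context, without losing strong normalization. This happens exactly when every
typing of $t$ in the intersection type system of Honsell and Lenisa is a typing
of $u$. Thus their lattice model is fully abstract for strong normalization, and
so is every adequate lattice model of the same kind, contrary to a statement
published in 1999. On strongly normalizing terms the replacement relation is
decidable, and it is completely axiomatized by nine laws. The main step is a
separation theorem in the style of B\"ohm, which also detects the computations
that a term performs and then discards. The results transfer to the calculi with
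generalized applications $\Lambda J$ and $\lambda J_n$.
\end{abstract}

\section{Introduction}

Many $\lambda$-calculi supplement $\beta$ with rules that move subterms around.
The calculus with generalized applications $\Lambda J$~\cite{JM03} has the rule
$\pi$ below. The calculus $\lambda J_n$ of Esp\'irito Santo, Kesner and
Peyrot~\cite{EKP24} builds the rule $\mathrm{p2}$ into $\beta$ instead.
\[
t(u,x.r)(u',y.r')\mapsto_\pi t(u,x.r(u',y.r'))
\qquad\qquad
t(u,y.\lambda x.r)\mapsto_{\mathrm{p2}}\lambda x.t(u,y.r)
\]
For any such rule, the first thing to ask is whether it can destroy strong
normalization. The literature answers one family of rules at a
time~\cite{Reg94,ES11,Dav11,AK12,EKP24}, often by showing that the rules
preserve intersection types. This leaves three general questions. Is the method
of intersection types complete? Which other transformations are sound? Can
soundness be decided?

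We answer all three. Write $t\lesssim u$ when $\ctx t\in\SN$ implies
$\ctx u\in\SN$ for every context $\mathtt C$ of the pure $\lambda$-calculus.
Theorem~\ref{t:main} establishes the following.
\begin{itemize}
\item \textbf{Full abstraction.} For arbitrary terms, $t\lesssim u$ iff every
  typing of $t$ is a typing of $u$, in the intersection type system of Honsell
  and Lenisa~\cite{HL99,DHM05}.
\item \textbf{Axiomatization.} For $t\in\SN$, we have $t\lesssim u$ iff this
  follows from the nine laws of Definition~\ref{d:laws}.
\item \textbf{Decidability.} For $t,u\in\SN$, it is decidable whether
  $t\lesssim u$. When the answer is negative, a separating context can be
  computed.
\end{itemize}

Full abstraction is unexpected here. Continuous models contain parallel
functions that no sequential program computes, and these make full abstraction
fail for PCF and for the lazy and call-by-value
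$\lambda$-calculi~\cite{Plo77,AO93,EHR92}. Honsell and Lenisa~\cite{HL99} state
that it also fails for strong normalization, in every adequate
$\omega$-algebraic lattice isomorphic to its space of strict continuous
functions. Corollary~\ref{c:models} contradicts that statement. We have not been
able to examine their argument, so we cannot say at which step the two accounts
part. For this reason we use no result of~\cite{HL99}, and we include the
construction of the model and the proof of its adequacy.

The reason for full abstraction is that a strongly normalizing term has no
divergence of its own, not even under an abstraction. A context can therefore
explore it safely, and decide by itself where divergence will occur. At that
place it can start a second experiment instead of diverging. The combination
diverges only if both experiments do, which is the effect of a parallel
disjunction. The main difficulty is that pure terms cannot create fresh names,
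so nested runs of one experiment may interfere with each other.

Our subject is the soundness of replacements. It is necessary for the extension
of $\beta$ by a rule to terminate on $\SN$, but it is not sufficient, as the
sound rule $t\mapsto\id\,t$ shows.

\paragraph{Plan of the paper.}
Section~\ref{s:laws} presents the laws and uses them to put terms in canonical
form. Section~\ref{s:types} presents the type system and its model.
Section~\ref{s:sim} defines a decidable simulation between canonical terms, and
shows that it implies derivability. Section~\ref{s:sep} builds a separating
context when the simulation fails. Section~\ref{s:equiv} proves the main theorem
and transfers it to generalized applications. Section~\ref{s:concl} discusses
related and future work.

\section{A Theory of Transformations}\label{s:laws}

In this section we define the preorder under study and the laws that will
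axiomatize it. We then derive some first consequences of the laws.

\subsection{Syntax}

We extend the $\lambda$-calculus with an auxiliary constant $\top$, to be
thought of as a variable that no context can bind.
\[
\textbf{(Terms)}\quad t,u,r,s,H ::= x\mid\top\mid\lambda x.t\mid t\,u
\qquad\qquad
\textbf{(Atoms)}\quad a,h ::= x\mid\top
\]
A term is \textbf{pure} if $\top$ does not occur in it, and $\SN$ is the set of
pure terms that are strongly $\beta$-normalizing. Contexts $\mathtt C$ are pure
terms with one hole $\diamond$, and they may capture variables. Substitution is
written $\{u/x\}t$. An \textbf{erasure} $\theta$ is a substitution that replaces
finitely many variables by $\top$. We let $\id=\lambda x.x$ and
$\Delta=\lambda x.xx$, and we put
\[
s;t \;=\; (\lambda z.t)\,s\qquad\text{where } z\notin\fv(t).
\]
The operator ``;'' associates to the right and binds more weakly than
application.

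\begin{defi}
For pure terms $t$ and $u$, we write $t\lesssim u$ if $\ctx t\in\SN$ implies
$\ctx u\in\SN$ for every context $\mathtt C$.
\end{defi}

This preorder is not invariant under $\beta$. For instance $xx;\id\lesssim\id$,
but the context $(\lambda x.\diamond)\Delta$ refutes the converse.

\begin{exa}[A sequential disjunction]\label{e:por}
Let $K=\lambda y.\id$ and $G=\lambda y.(y\Delta;\id)$, and consider
\[
t = xGK;\,xKG;\,\id\qquad\qquad u = xGG;\,\id .
\]
To refute $t\lesssim u$ we need a value of $x$ that converges as soon as one of
its two arguments is $K$. Take $X=\lambda vw.\,v(\lambda y.\,yKw\Delta)$. If $v$
is $K$, then $y$ is never instantiated and $w$ is never applied. If $v$ is $G$,
then $y$ becomes $\Delta$, and $\Delta Kw\Delta$ reduces to $w\Delta$. Hence
$XKG$ and $XGK$ are in $\SN$, whereas $XGG$ is not.
\end{exa}

\subsection{The Laws}

\begin{defi}[The laws]\label{d:laws}
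Let $\sqsubseteq$ be the least preorder on terms that is compatible with
abstraction and application and satisfies the following laws. Here $\equiv$
means $\sqsubseteq$ in both directions, and $x\notin\fv(t)$ in $(\eta)$.
\[
\begin{array}{lrcl@{\qquad\quad}lrcl}
(\beta)&(\lambda x.t)u&\equiv&u;\{u/x\}t &
(\eta)&\lambda x.tx&\equiv&t\\
(\mathrm{left})&(s;t)u&\equiv&s;tu &
(\mathrm{right})&t(s;u)&\equiv&s;tu\\
(\mathrm{idem})&t;t&\equiv&t &
(\mathrm{atom})&a;t&\equiv&t\\
(\mathrm{gen})&(\lambda x.t);u&\equiv&\{\top/x\}t;u &
(\mathrm{sink})&\top t&\equiv&t;\top\\
(\mathrm{top})&t&\sqsubseteq&\top
\end{array}
\]
\end{defi}

Associativity, $(s;t);u\equiv s;t;u$, is an instance of (right). We also have
$s;t\sqsubseteq\top;t\equiv t$. Both facts are used silently. To reason under
the assumption that a term $H$ converges, we write
\[
H\Vdash t\sqsubseteq u\quad\text{for}\quad H;t\sqsubseteq u,
\qquad\qquad
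H\Vdash u\dn\quad\text{for}\quad H;\top\sqsubseteq u;\top .
\]

\begin{lem}\label{l:derived}\mbox{}
\begin{enumerate}
\item The relation $H\Vdash\cdot\sqsubseteq\cdot$ is a preorder, contains
  $\sqsubseteq$, and is compatible with application.
\item We have $H\Vdash t\sqsubseteq u$ if $(H;t)\Vdash t\sqsubseteq u$, and also
  if $H\Vdash tb\sqsubseteq ub$ for a fresh variable $b$.
\item We have $H\Vdash a\dn$ and $H\Vdash H\dn$. If $H\Vdash u\dn$ then
  $(H;t)\Vdash u\dn$. Moreover, $H\Vdash(s;t)\dn$ iff $H\Vdash s\dn$ and
  $H\Vdash t\dn$.
\item Let $H\Vdash t\dn$. Then $H\Vdash u\sqsubseteq t;u$ and
  $H\Vdash(t\top)\dn$. If also $H\Vdash t\sqsubseteq u$, then $H\Vdash u\dn$.
\item If $H\Vdash(tu)\dn$, then $H\Vdash t\dn$ and $H\Vdash u\dn$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use $H;t\equiv H;H;t$ and $H;tu\equiv(H;t)(H;u)$. For (2), use (idem)
and $H;t\equiv\lambda b.(H;t)b\equiv\lambda b.(H;tb)$. In (3), only the last
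``if'' is not immediate. It follows from
$H;\top\equiv(H;\top);(H;\top)\sqsubseteq(s;\top);(t;\top)\equiv s;t;\top$.
The three claims of (4) follow, in order, from
\begin{gather*}
H;u\equiv(H;\top);u\sqsubseteq(t;\top);u\equiv t;u,\qquad
t;\top\equiv(\lambda x.tx);\top\equiv t\top;\top,\\
H;\top\equiv H;H;\top\sqsubseteq(H;t);\top\sqsubseteq u;\top .
\end{gather*}
For (5), use $tu\equiv(t;t)u\equiv t;tu$ and $tu\equiv t(u;u)\equiv u;tu$.
\end{proof}

\subsection{Canonical Terms and Their Calls}

Canonical terms are normal forms that keep their discarded arguments, as in
Klop's calculus with memory~\cite{Klo80}.
\[
\textbf{(Canonical terms)}\quad U,V,W ::= h\,V_1\dots V_n\mid\lambda x.V\mid U;V
\qquad(n\geq0)
\]
Their sizes are $1+\sum_i|V_i|$, $1+|V|$ and $|U|+|V|$ respectively. The terms
of size $1$ are the atoms.

\begin{lem}\label{l:canon}
From $t\in\SN$ one can compute a pure canonical $V\equiv t$ with
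$\fv(V)\subseteq\fv(t)$.
\end{lem}
\begin{proof}
By induction on the length of the longest reduction of $t$, and then on its
size. The cases $\lambda x.s$ and $x\vec u$ are immediate. Otherwise
$t=(\lambda x.s)r\vec u\equiv r;(\{r/x\}s)\vec u$ by $(\beta)$ and (left), and
the induction hypothesis applies to both components.
\end{proof}

A \textbf{call} is a canonical term $c=xV_1\dots V_n$ whose head $\hd(c)=x$ is a
variable. We put $c[j]=V_j$ for $j\leq n$, and $c[j]=\top$ for $j>n$. The calls
of a canonical term are given by
\[
\begin{array}{ll}
\calls(x\vec V)=\{x\vec V\}\cup\bigcup_i\calls(V_i)\qquad &
\calls(\lambda x.V)=\calls(\{\top/x\}V)\\[2pt]
\calls(\top\vec V)=\bigcup_i\calls(V_i) &
\calls(U;V)=\calls(U)\cup\calls(V).
\end{array}
\]

\begin{lem}\label{l:calls}
$H\Vdash V\dn$ iff $H\Vdash c\dn$ for every $c\in\calls(V)$.
\end{lem}
\begin{proof}
By induction on $|V|$. Use (gen) for $\lambda x.V$, Lemma~\ref{l:derived}(3) for
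$U;V$ and for $\top\vec V\equiv V_1;\dots;V_n;\top$, and
Lemma~\ref{l:derived}(5) for $x\vec V$.
\end{proof}

A canonical term can be applied to an atom without leaving the canonical terms:
\[
(h\vec V)\bullet a=h\vec Va\qquad
(\lambda x.V)\bullet a=\{a/x\}V\qquad
(U;V)\bullet a=U;(V\bullet a).
\]
We have $V\bullet a\equiv Va$ by $(\beta)$, (atom) and (left). The iterated
operation is written $V\bullet\vec a$.

\begin{lem}\label{l:shape}\mbox{}
\begin{enumerate}
\item If $c\in\calls(V)$, then $|c|\leq|V|$ and $\calls(c)\subseteq\calls(V)$.
\item For an erasure $\theta$, we have $\theta(V\bullet a)=\theta V\bullet\theta a$.
  The calls of $\theta V$ are the terms $\theta c$ such that $c\in\calls(V)$ and
  $\theta$ does not erase $\hd(c)$.
\item $V$ and $V\bullet\top$ have the same calls, up to a final argument $\top$.
\item Let $|V|\leq L$ and $\vec a=a_1\dots a_L$. Every call of $V\bullet\vec a$
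  has fewer than $2L$ arguments, each of size at most $\max(1,|V|-1)$. Moreover
  \[
  V\bullet\vec a=U_1;\dots;U_m;\,hV_1\dots V_q
  \qquad\text{with } m\geq0,\ 1\leq q<2L,\ V_q=a_L .
  \]
  We call $hV_1\dots V_q$ the \textbf{principal part}. If $\vec a$ consists of
  distinct fresh variables, then $a_L$ has no other occurrence.
\end{enumerate}
\end{lem}
\begin{proof}
Items (1) to (3) are by induction on $|V|$. For (4), at most $L-1$ of the atoms
are consumed by abstractions, and the others are appended to the principal part.
Every argument of a call is therefore one of the $a_i$, or a proper subterm of
$V$ in which atoms have been substituted for variables.
\end{proof}

\section{Intersection Types Validate the Laws}\label{s:types}

In this section we present the type system of~\cite{HL99,DHM05}, in a form with
intersections only on the left of arrows. We check that its model validates the
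laws and characterizes $\SN$. The characterization is known, and its proof is
included for the reason given in the introduction.

\subsection{The Typing System}

Let $T_0=\{\omega,\varphi\}$ with $\omega<\varphi$. Let $T_{n+1}$ consist of the
pairs $M\to\sigma$, where $\sigma\in T_n$ and $M$ is a \emph{non-empty} finite
subset of $T_n$. It is preordered by
\begin{equation}\label{e:sub}
M\to\sigma\ \leq\ N\to\tau
\quad\text{iff}\quad
\sigma\leq\tau\ \text{ and }\ M\subseteq{\uparrow}N,
\end{equation}
where ${\uparrow}N$ is the upward closure of $N$. The assignments
$\omega\mapsto(\{\varphi\}\to\omega)$ and $\varphi\mapsto(\{\omega\}\to\varphi)$
embed $T_0$ in $T_1$, preserving and reflecting the preorder. Acting
componentwise, we get such an embedding of each $T_n$ in $T_{n+1}$. The set $T$
of \textbf{types} is the union of this chain. Every type is an arrow in exactly
one way, and \eqref{e:sub} holds in $T$.

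An environment $\Gamma$ assigns a non-empty finite set of types to every
variable. The typing rules are
\[
\frac{\sigma\in{\uparrow}\Gamma(x)}{\Gamma\vdash x:\sigma}\qquad
\frac{}{\Gamma\vdash\top:\sigma}\qquad
\frac{\Gamma[x:=M]\vdash t:\sigma}{\Gamma\vdash\lambda x.t:M\to\sigma}\qquad
\frac{\Gamma\vdash t:M\to\sigma\quad(\Gamma\vdash u:\tau)_{\tau\in M}}
     {\Gamma\vdash tu:\sigma}
\]

Let $\DD$ be the lattice of upward closed subsets of $T$, with $\bot=\emptyset$
and $\top=T$. An element is \textbf{defined} if it is not $\bot$. A
\textbf{valuation} $\rho$ maps variables to defined elements. We put
\begin{align*}
d\,e&=\{\sigma\mid (M\to\sigma)\in d\text{ for some }M\subseteq e\},\\
\sem t_\rho&=\{\sigma\mid\Gamma\vdash t:\sigma\text{ for some $\Gamma$ with
$\Gamma(x)\subseteq\rho(x)$ for all $x$}\}.
\end{align*}
By induction on derivations, a judgement remains derivable if its type is
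increased, or if each $\Gamma(x)$ is replaced by a set with a larger upward
closure. It follows that $\sem x_\rho=\rho(x)$, $\sem\top_\rho=\top$ and
$\sem{tu}_\rho=\sem t_\rho\sem u_\rho$, and that the following properties hold.
\begin{itemize}
\item[(D1)] Application is monotone, $\bot\,d=d\,\bot=\bot$, and $\top\,e=\top$
  for defined $e$.
\item[(D2)] $\sem{\lambda x.t}_\rho\,e=\sem t_{\rho[x:=e]}$ for defined $e$.
\item[(D3)] If $d\,e\subseteq d'e$ for every defined $e$, then $d\subseteq d'$.
\end{itemize}
For (D3), note that $(M\to\sigma)\in d$ iff $\sigma\in d\,({\uparrow}M)$,
by~\eqref{e:sub}. We shall constantly use two consequences. First, \emph{$d$ is
defined iff $d\,\top$ is}. Second, $\sem{s;t}_\rho$ is $\sem t_\rho$ when
$\sem s_\rho$ is defined, and is $\bot$ otherwise.

\subsection{Soundness and Adequacy}

\begin{lem}[Soundness of the laws]\label{l:laws-sound}
If $t\sqsubseteq u$, then $\sem t_\rho\subseteq\sem u_\rho$ for all $\rho$.
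Moreover, a canonical term is defined under $\rho$ iff all its calls are.
\end{lem}
\begin{proof}
By (D1) to (D3), inclusion under all valuations is compatible with abstraction
and application, and $\sem{\{u/x\}t}_\rho=\sem t_{\rho[x:=\sem u_\rho]}$
whenever $\sem u_\rho$ is defined. This gives $(\beta)$, since both of its sides
are $\bot$ when $u$ is undefined. Law $(\eta)$ follows from (D2) and (D3). The
remaining laws follow from (D1), (D2) and the two consequences above. For the
last claim, apply Lemma~\ref{l:calls} with $H=V$, and with
$H=c_1;\dots;c_m;\top$ where the $c_i$ are the calls of $V$.
\end{proof}

Let $\rho_\top$ be the valuation that maps every variable to $\top$.

\begin{lem}[Adequacy]\label{l:adequacy}
A pure term $t$ is in $\SN$ iff it is typable, that is, iff $\sem t_{\rho_\top}$
is defined.
\end{lem}
\begin{proof}
Every canonical term is defined under $\rho_\top$, by induction on its size. So
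every $t\in\SN$ is, by Lemmas~\ref{l:canon} and~\ref{l:laws-sound}.

For the converse we use reducibility. Call $X\subseteq\SN$ saturated if it
contains every $x\vec u$ with $\vec u$ in $\SN$, and contains
$(\lambda x.s)r\vec u$ whenever $r\in\SN$ and $(\{r/x\}s)\vec u\in X$. As usual,
the saturated sets form a complete lattice $\mathcal S$ with greatest element
$\SN$, closed under $X\Rightarrow Y=\{s\mid sr\in Y\text{ for all }r\in X\}$.

The map $(X,Y)\mapsto(Y\Rightarrow X,\ X\Rightarrow Y)$ is monotone on
$\mathcal S\times\mathcal S^{\mathrm{op}}$. Let $(X,Y)$ be its least fixed
point. Then $(Y,X)$ is also a fixed point, so $X\subseteq Y$. Put $[\omega]=X$,
$[\varphi]=Y$ and $[M\to\sigma]=(\bigcap_{\tau\in M}[\tau])\Rightarrow[\sigma]$.
This is compatible with the embeddings, by the fixed point equations, and it is
monotone on each $T_n$, by induction on $n$. An induction on
$\Gamma\vdash t:\sigma$ shows that $t$ belongs to $[\sigma]$ after substituting,
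for each $x$, any element of $\bigcap_{\tau\in\Gamma(x)}[\tau]$. The identity
substitution gives $t\in\SN$.
\end{proof}

\section{An Inductive Simulation}\label{s:sim}

In this section we compare canonical terms by comparing their calls. Roughly,
$W$ is below $W'$ if every call through which $W'$ uses its arguments is matched
by a call of $W$ that is at least as likely to diverge.

\subsection{Supports and Simulation}

Fix $L\geq1$. A canonical term is \textbf{short} if its size is at most $L$. A
call is \textbf{small} if it has at most $2L$ arguments and they are all short.
The \textbf{width} of a call is $w(c)=\max_j|c[j]|\geq1$. In this section,
$\vec b$ is a list of $L$ distinct fresh variables. All notions are invariant
under renaming, so the choice of $\vec b$ does not matter.

\begin{defi}[Support]
For short terms $W$ and small calls $c$, put $\supp(\top)=\emptyset$,
$\supp(x)=\{x\}$, and
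\begin{align*}
\Supp(c)&=\{\hd(c)\}\cup\textstyle\bigcup_j\supp(c[j]),\\
\act(W)&=\{c\in\calls(W\bullet\vec b)\mid\Supp(c)\text{ meets }\vec b\},\\
\supp(W)&=\textstyle\bigcup_{c\in\act(W)}\Supp(c)\setminus\vec b
\qquad\text{if $W$ is not an atom.}
\end{align*}
The elements of $\act(W)$ are the \textbf{active} calls of $W$.
\end{defi}

The recursion terminates by Lemma~\ref{l:shape}(4). The last equation also holds
for atoms.

\begin{defi}[Simulation]\label{d:sim}
We define $\preceq_k$ on short terms and $\trianglelefteq_k$ on small calls, by
induction on $k$.
\begin{itemize}
\item $W\preceq_kW'$ if the following two conditions hold:
  \begin{itemize}
  \item[(i)] if $W'$ is a variable, then it is free in $W$;
  \item[(ii)] if $k>0$, then $W\bullet\vec b$ covers every $c'\in\act(W')$ at
    depth $k-1$.
  \end{itemize}
\item $c\trianglelefteq_kc'$ if $\hd(c)=\hd(c')$ and $c[j]\preceq_kc'[j]$ for
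  all $j$.
\item $U$ \textbf{covers} $c'$ at depth $k$ if $c\trianglelefteq_kc'$ for some
  $c\in\calls(U)\cup\{\hd(c')\}$.
\end{itemize}
\end{defi}

In the last clause, $\hd(c')$ is seen as a call with no arguments. Note that
$\trianglelefteq_k$ ignores final arguments $\top$.

\begin{lem}\label{l:sim}\mbox{}
\begin{enumerate}
\item $W\preceq_kW$ and $W\preceq_k\top$.
\item If $W\preceq_kW'$ and $|W'|\leq k+1$, then $\supp(W')\subseteq\fv(W)$. If
  $c\trianglelefteq_kc'$ and $w(c')\leq k+1$, then $\Supp(c')\subseteq\fv(c)$.
\item If $\theta$ erases no free variable of $W'$, then $W\preceq_kW'$ iff
  $\theta W\preceq_kW'$. If $\theta$ erases neither $\hd(c)$ nor a free variable
  of $c'$, then $c\trianglelefteq_kc'$ iff $\theta c\trianglelefteq_kc'$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on $k$. Each claim about calls follows from the claim about terms.
For (1), the only active calls of $\top$ are the variables $b_i$. For (3), use
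Lemma~\ref{l:shape}(2), and the fact that the free variables of an active call
of $W'$ lie in $\fv(W')\cup\vec b$.

For (2), the case where $W'$ is an atom is given by (i). Otherwise $k>0$, and
each $x\in\supp(W')$ lies in $\Supp(c')$, together with some $b_i$, for some
$c'\in\act(W')$. Take $c\trianglelefteq_{k-1}c'$ given by (ii). By the induction
hypothesis, both $x$ and $b_i$ are free in $c$. So $c$ is not a single variable.
It is therefore a call of $W\bullet\vec b$, and $x\in\fv(W)$.
\end{proof}

\subsection{Simulation Implies Derivability}

By Lemma~\ref{l:derived}(4) and (5), a convergent call stays convergent when its
last arguments are removed, or when arguments $\top$ are added. Together with
Lemma~\ref{l:derived}(1), this gives the following rule for calls $c,c'$ with
the same head:
\begin{equation}\label{e:mono}
\text{if $H\Vdash c\dn$ and $H\Vdash c[j]\sqsubseteq c'[j]$ for all $j$, then
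$H\Vdash c'\dn$.}
\end{equation}

\begin{lem}\label{l:sim-sound}
Let $W\preceq_kW'$ with $|W|,|W'|\leq k+1$, and let $\theta$ erase no variable
of $\supp(W')$. Then $H\Vdash W'\dn$ implies $H\Vdash\theta W\sqsubseteq W'$.
\end{lem}
\begin{proof}
By induction on $k$, for all $H$. If $k=0$, then either $W'=\top$, or $W'$ is a
variable and $\theta W=W=W'$.

Let $k>0$. Choose $\vec b$ fresh also for $H$ and $\theta$, and put
\[
U=\theta W\bullet\vec b,\qquad U'=W'\bullet\vec b,\qquad H'=H;U .
\]
By Lemma~\ref{l:derived}(2), it is enough to prove $H'\Vdash U\sqsubseteq U'$.
The calls of $W\bullet\vec b$ and of $U'$ have width at most $k$, so the
induction hypothesis is available for their arguments.

We first show that $H'\Vdash c'\dn$ for every $c'\in\calls(U')$, by a second
induction on $|c'|$. The calls of the arguments of $c'$ are smaller calls of
$U'$. So $H'\Vdash c'[j]\dn$ for all $j$, by Lemma~\ref{l:calls}.

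\case{$c'$ is active} Take $c\trianglelefteq_{k-1}c'$ given by (ii). Since
$\Supp(c')\subseteq\supp(W')\cup\vec b$, no variable of $\Supp(c')$ is erased by
$\theta$. The first induction hypothesis gives
\begin{equation}\label{e:args}
H'\Vdash\theta c[j]\sqsubseteq c'[j]\qquad\text{for all }j.
\end{equation}
Now $\theta c$ is a call of $U$ or a variable, so $H'\Vdash\theta c\dn$. We
conclude by~\eqref{e:mono}.

\case{$c'$ is not active} Let $\theta'$ erase $\vec b$. It erases no variable of
$\Supp(c')$. Hence $\theta'c'$ is a call of $W'\bullet\top\cdots\top$, and
$H'\Vdash\theta'c'\dn$ follows from $H\Vdash W'\dn$. The first induction
hypothesis, applied to $c'[j]\preceq_{k-1}c'[j]$, gives
$H'\Vdash\theta'c'[j]\sqsubseteq c'[j]$. We conclude by~\eqref{e:mono}.

\smallskip
Thus $H'\Vdash U'\dn$. Let $e$ and $e'$ be the principal parts of
$W\bullet\vec b$ and $U'$. We have $U\sqsubseteq\theta e$. By
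Lemma~\ref{l:derived}(3) and (4), we also have $H'\Vdash e'\dn$ and
$H'\Vdash e'\sqsubseteq U'$. It remains to show $H'\Vdash\theta e\sqsubseteq e'$.

If $e'=\top V_1\dots V_q$, then $e'\equiv V_1;\dots;V_q;\top$, and so
$H'\Vdash\theta e\sqsubseteq\top\sqsubseteq e'$. Otherwise $e'$ is an active
call, because its last argument $e'[q]$ is $b_L$. Take
$c\trianglelefteq_{k-1}e'$ as in the first case. By (i), $b_L$ is free in
$c[q]$. By Lemma~\ref{l:shape}(4), $c$ must be $e$, and it has exactly $q$
arguments. We conclude by~\eqref{e:args}.
\end{proof}

\begin{prop}\label{p:derivable}
Let $V,V'$ be short and let $f$ be a fresh variable. If $fV$ covers every call
of $fV'$ at depth $L$, then $V\sqsubseteq V'$.
\end{prop}
\begin{proof}
A call $c'$ of $V'$ does not have head $f$, so $c\trianglelefteq_Lc'$ for some
$c$ that is a call of $V$ or a variable. In both cases $V\Vdash c\dn$. By
induction on $|c'|$ we get $V\Vdash c'\dn$, using Lemma~\ref{l:calls},
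Lemma~\ref{l:sim-sound} with the empty erasure, and~\eqref{e:mono}. Hence
$V\Vdash V'\dn$.

Since $fV'$ is itself covered, we have $V\preceq_LV'$ or $\top\preceq_LV'$. In
both cases Lemma~\ref{l:sim-sound} and (top) give $V\Vdash V\sqsubseteq V'$. We
conclude by (idem).
\end{proof}

\section{Separation}\label{s:sep}

In this section we turn a failure of the simulation into a separating context.
We fix $t,u\in\SN$, canonical terms $V\equiv t$ and $V'\equiv u$ given by
Lemma~\ref{l:canon}, a bound $L\geq|V|,|V'|$ and a fresh variable $f$. We assume
that some $c_0\in\calls(fV')$ is \emph{not} covered by $fV$ at depth $L$. Put
$B=2L^2+1$. A small call has at most $B$ occurrences of variables.

The context will replace each variable by a program that inspects its arguments,
looking for a given pattern such as $c_0$. To learn whether an argument makes a
certain call, the program applies it to other such programs, which carry the
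rest of the inspection in suspended form. If the expected call is made, the
program at its head recognizes it and resumes the inspection, as in
Example~\ref{e:por}. Each of these experiments is repeated many times under
different names, so that one repetition is free from interference.

\subsection{A Tree of Tests}

We build a finite tree, whose nodes are called \textbf{tests}. A test $A$ has:
\begin{itemize}
\item a list of variables, its \textbf{probes}, shared with no other test;
\item a small call $c_A$, its \textbf{pattern}, and a \textbf{depth} $k_A$;
\item a \textbf{target} $\tg(A)$, which is $A$ or an ancestor of $A$;
\item unless it is the root, a \textbf{level} $\ell_A\in\{1,\dots,B+1\}$.
\end{itemize}
The construction maintains three invariants.
\begin{itemize}
\item[(T1)] The free variables of $c_A$ are probes of $A$ or of its ancestors.
\item[(T2)] $\Supp(c_A)$ contains a probe of $A$ and a probe of $\tg(A)$.
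\item[(T3)] $\hd(c_A)\trianglelefteq_{k_A}c_A$ does not hold.
\end{itemize}

The probes of the root are $f$ and the free variables of $t$ and $u$. Its
pattern is $c_0$, its depth is $L$, and it is its own target. Every other test
has $L$ new probes, which play the role of $\vec b$ in its pattern. The children
of a test $A$ are defined together with a list of \textbf{steps}, which come in
the following order.
\begin{enumerate}
\item \textbf{Checks.} There is a step $\mathsf{check}(j,x)$ for each $j$ such
  that $c_A[j]$ is a variable $x$.
\item \textbf{Dives.} These exist only if $k_A>0$. For $\ell=1,\dots,B$ in
  increasing order, for each $j\leq2L$, and for each $c'\in\act(c_A[j])$ such
  that $\hd(c')\trianglelefteq_{k_A-1}c'$ fails, we create $B+1$ children. Each
  such child $A'$ has pattern $c'$, written with its own probes, depth $k_A-1$,
  level $\ell$ and target $A'$. It contributes a step $\mathsf{dive}(j,A')$.
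\item \textbf{Exit.} Choose a probe $x$ of $\tg(A)$ in $\Supp(c_A)$. If
  $x=\hd(c_A)$, the last step is $\mathsf{resume}$. Otherwise, if $x=c_A[j]$ for
  some $j$, it is $\mathsf{resume}(j,x)$. Otherwise there are $j$ and
  $c'\in\act(c_A[j])$ such that $c_A[j]$ is not an atom and $x\in\Supp(c')$. We
  then create a child $A'$ with pattern $c'$, depth $L$, level $B+1$ and target
  $\tg(A)$, and the last step is $\mathsf{seek}(j,A')$.
\end{enumerate}

Invariants (T1) and (T2) are clear. Invariant (T3) holds at the root by the
choice of $c_0$, and for the child of a dive by construction. For the child of a
$\mathsf{seek}$ step, $\Supp(c')$ contains two distinct variables, so (T3)
follows from Lemma~\ref{l:sim}(2).

The tree is finite, because $(w(c_A),k_A)$ decreases lexicographically from
parent to child, by Lemma~\ref{l:shape}(4). We note two more facts.
\begin{itemize}
\item[(T4)] The first step of a test is a check or a dive.
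\item[(T5)] If $\tg(A)=A$, the tests with target $A$ form a downward path from
  $A$. All of them except $A$ have depth $L$ and level $B+1$.
\end{itemize}
For (T4), note that by (T3) some $\top\preceq_{k_A}c_A[j]$ fails. A failure of
(i) produces a check, and a failure of (ii) produces a dive.

\subsection{Tests as Terms}

Give the probes $x$ distinct positive multiples $N_x$ of $4L$. Let
$\vec z=z_1\dots z_{2L}$, and write $s\,\top^n$ for $s$ applied to $n$ copies of
$\top$. We define a closed term $P_x$ for each probe $x$, and a closed term
$R_{A,i}$ for the $i$-th step of each test $A$. First,
\[
P_x=\lambda p\,z_1\dots z_{N_x}\,y.\,
\bigl(R_{A_1,1}\,p\,\vec z;\ \dots;\ R_{A_m,1}\,p\,\vec z;\ y\,\id\,p\bigr),
\]
where $A_1,\dots,A_m$ are the tests whose pattern has head $x$. Next,
$R_{A,i}=\lambda p\,\vec z.\,s$, where $s$ is given by the table below. There,
$b_1,\dots,b_L$ are the probes of $A'$, and
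\[
\kappa=\lambda g.\,g\,R_{A,i+1}\,p\,\vec z
\]
is the rest of the test in suspended form. It is resumed by applying it to $\id$.
\[
\begin{array}{l|l}
\text{step} & s\\ \hline
\mathsf{check}(j,x) & z_j\,\top^{N_x}\,(\lambda g\,q.\,g\,\kappa\,\id)\\
\mathsf{dive}(j,A') & z_j\,(P_{b_1}\kappa)\dots(P_{b_L}\kappa)\\
\mathsf{resume} & p\,\id\\
\mathsf{resume}(j,x) & z_j\,\top^{N_x}\,(\lambda g\,q.\,q\,\id)\\
\mathsf{seek}(j,A') & z_j\,(P_{b_1}\top)\dots(P_{b_L}\top)
\end{array}
\]
The definition proceeds from the leaves to the root. Indeed, if $x$ is a probe
of $A$, then by (T1) the term $P_x$ only mentions tests in the subtree of $A$.
From now on we identify closed terms with their values in $\DD$.

\begin{lem}\label{l:probes}
Every $R_{A,i}$ is defined, and $P_x\,p$ is defined for every defined $p$. If
$p,d_1,\dots,d_n$ are defined and $n\leq2L$, then $P_x\,p\,d_1\dots d_n$ is
defined iff $R_{A,1}\,p\,d_1\dots d_n\top^{2L-n}$ is defined for every test $A$
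with $\hd(c_A)=x$.
\end{lem}
\begin{proof}
For the last claim, supply $\top$ for all the remaining arguments of $P_x$, and
note that $\top\,\id\,p=\top$.

The first two claims are proved from the leaves to the root, and backwards along
the steps of each test. Set all of $\vec z$ to $\top$. Except for
$\mathsf{resume}$, the body $s$ is then $\top$ applied to defined arguments,
whatever the defined value of $p$. The body of $\mathsf{resume}$ is defined for
$p=\top$. So $R_{A,i}$ is defined. By (T4), $R_{A,1}\,p\,\top^{2L}$ is defined
for every defined $p$. The last claim with $n=0$ then shows that $P_x\,p$ is
defined.
\end{proof}

A \textbf{decorated} term is a canonical term whose free variables are pairs
$(x,p)$, where $x$ is a probe and $p$ is a defined element of $\DD$, called the
\textbf{payload}. Its value is taken under the valuation $(x,p)\mapsto P_x\,p$,
and we also identify it with this value. We regard $(x,p)$ as an occurrence of
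$x$. In particular, payloads are forgotten when we use $\trianglelefteq_k$ or
count occurrences.

A payload $p$, or an occurrence carrying it, is \textbf{armed} if $p\,\id=\bot$.
The payload $\top$ is not armed. The payload $\kappa$ of the $i$-th step is
armed iff $R_{A,i+1}\,p\,\vec z$ is undefined.

\begin{lem}[Reading a payload]\label{l:read}
Let $d$ be defined. Then $P_x\,p\,\top^{N_x}d=d\,\id\,p$ for every defined $p$.
Moreover, let $W$ be a short decorated term that is defined. If $W\top^{N_x}d$
is undefined, then $W$ contains some $(x,p)$ such that $d\,\id\,p$ is undefined.
\end{lem}
\begin{proof}
The equation follows from Lemma~\ref{l:probes}. For the second claim, let
$hV_1\dots V_q$ be the principal part of $W\bullet\top^L$. It is defined, and
\[
W\top^{N_x}d=hV_1\dots V_q\top^{N_x-L}d .
\]
If $h=\top$, this value is $\top$. So let $h=(x',p)$. The number of arguments
before $d$ is $n=N_x+q-L$. Since $1\leq q<2L$, we have $n>2L$ and $|n-N_x|<L$.

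If $n<N_{x'}$, then $d$ is bound to a variable that $P_{x'}$ does not use. It
can be replaced by $\top$, so the value is defined. If $n>N_{x'}$, then the
variable $y$ of $P_{x'}$ is bound to $\top$, and the value is $\top$. If
$n=N_{x'}$, then $x'=x$ by the choice of these numbers, and the value is
$d\,\id\,p$.
\end{proof}

Let $c$ be a small decorated call with head $(x,p)$ and defined arguments, and
let $A$ be a test with $\hd(c_A)=x$. We say that the $i$-th step of $A$
\textbf{converges on} $c$ if $R_{A,i}\,p\,c[1]\dots c[2L]$ is defined, and that
it \textbf{diverges} otherwise. By Lemma~\ref{l:probes}, $c$ is defined iff the
first step of every such test converges on $c$. The value of a step
$\mathsf{dive}(j,A')$ or $\mathsf{seek}(j,A')$ is that of $c[j]\bullet\vec b$,
where $\vec b$ lists the probes of $A'$, with payload $\kappa$ or $\top$
respectively.

\subsection{Patterns Diverge}

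\begin{lem}\label{l:diverge}
Let $A$ be a test. Decorate $c_A$ so that all occurrences of probes of $\tg(A)$
are armed. Then $c_A$ is undefined.
\end{lem}
\begin{proof}
By induction from the leaves to the root. We may assume that the arguments of
$c_A$ are defined. We show that every step of $A$ diverges on $c_A$, starting
from the last.

\case{$\mathsf{resume}$ or $\mathsf{resume}(j,x)$} The value is $p\,\id$ for an
armed $p$. For $\mathsf{resume}(j,x)$ this uses Lemma~\ref{l:read}.

\case{$\mathsf{seek}(j,A')$} The term $c_A[j]\bullet\vec b$ has $c_{A'}$ among
its calls, and there the probes of $\tg(A')=\tg(A)$ are armed. This call is
undefined by the induction hypothesis. We conclude by Lemma~\ref{l:laws-sound}.

\case{$\mathsf{dive}(j,A')$} The next step diverges, so $\kappa$ is armed. Every
occurrence of a probe of $\tg(A')=A'$ in $c_A[j]\bullet\vec b$ carries $\kappa$.
We conclude as in the previous case.

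\case{$\mathsf{check}(j,x)$} Again $\kappa$ is armed. By Lemma~\ref{l:read}, the
value is $\id\,\kappa\,\id=\bot$.
\end{proof}

\subsection{Secure Calls Converge}

We now show that the same programs converge on $t$. The following invariant
records a set $\LL$ of tests that must be stopped before they reach their exit.

\begin{defi}
Let $\LL$ be a set of tests that contains the root and is closed under taking
ancestors. A small decorated call $c$ is \textbf{$\LL$-secure} if:
\begin{itemize}
\item[(S1)] there are no $A\in\LL$ and $e\in\calls(c)$ with
  $e\trianglelefteq_{k_A}c_A$;
\item[(S2)] whenever $A'\in\LL$ is a child of $A$, the probe $\hd(c_A)$ has
  fewer than $\ell_{A'}$ occurrences in $c$;
\item[(S3)] whenever a probe of a test $A$ has an armed occurrence in $c$, every
  test with target $A$ belongs to $\LL$.
\end{itemize}
\end{defi}

\begin{lem}\label{l:preserve}
Let $c$ be $\LL$-secure and let $A'\notin\LL$. Let $\vec b$ list the probes of
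$A'$, all with the same payload. Then every call of $c[j]\bullet\vec b$ is
small, and satisfies (S1) and (S2). If the payload is not armed, these calls are
$\LL$-secure.
\end{lem}
\begin{proof}
The calls are small by Lemma~\ref{l:shape}(4). By (T1), no $b_i$ occurs in the
pattern of a test in $\LL$. This gives (S2). Condition (S3) is clear when the
payload is not armed.

For (S1), suppose that $e\trianglelefteq_{k_A}c_A$ with $A\in\LL$ and
$e\in\calls(c[j]\bullet\vec b)$. Let $\theta$ erase $\vec b$, including any
occurrences already present in $c[j]$. By Lemma~\ref{l:sim}(3),
$\theta e\trianglelefteq_{k_A}c_A$. By Lemma~\ref{l:shape}(2) and (3), there is
a call $e_0$ of $c[j]$ such that $\theta e$ and $\theta e_0$ agree up to final
arguments $\top$. Lemma~\ref{l:sim}(3) now gives $e_0\trianglelefteq_{k_A}c_A$,
which contradicts (S1) for $c$.
\end{proof}

\begin{lem}\label{l:converge}
Every $\LL$-secure call is defined.
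\end{lem}
\begin{proof}
The \emph{rank} of a probe of $A$ is the height of the subtree of $A$. Let
$r(c)$ be the rank of $\hd(c)$ plus the greatest rank of an argument of $c$ that
is a variable, counted as $0$ if there is none. We argue by lexicographic
induction on $(w(c),r(c))$, for all $\LL$ at once. Calls with no arguments are
defined by Lemma~\ref{l:probes}.

Let $c$ be $\LL$-secure, with head $x$. Its arguments are defined. This is clear
for atoms, and the calls of any other argument are $\LL$-secure and have smaller
width. Let $A$ be a test with $\hd(c_A)=x$. We must show that its first step
converges on $c$.

Let $\vec b$ list the probes of a child of $A$. The induction hypothesis applies
to every call of $c[j]\bullet\vec b$ that has arguments. Indeed, if $c[j]$ is
not an atom, the width decreases. If $c[j]=\top$, there is no such call. If
$c[j]$ is a variable $y$, the only such call is $y\vec b$. It has width $1$, and
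$r(y\vec b)<r(c)$ because the $b_i$ have smaller rank than $x$, by (T1).

Together with Lemmas~\ref{l:read} and~\ref{l:preserve}, this has the following
consequence.
\begin{itemize}
\item[$(*)$] Consider a check of $A$, or a dive of $A$ whose child is not in
  $\LL$. If the next step converges on $c$, then so does this step.
\end{itemize}
In fact $\kappa$ is then not armed. A check can only diverge if
$\id\,\kappa\,\id=\bot$, and all the calls produced by the dive are
$\LL$-secure.

\case{$A\notin\LL$} No child of $A$ is in $\LL$. By (S3), no probe of $\tg(A)$
has an armed occurrence in $c$. Hence the exit converges: directly for
$\mathsf{resume}$, by Lemma~\ref{l:read} for $\mathsf{resume}(j,y)$, and by
Lemma~\ref{l:preserve} and the induction hypothesis for $\mathsf{seek}$. By
$(*)$, all steps converge.

\case{$A\in\LL$} By (S1), there is $j\leq2L$ such that
$c[j]\preceq_{k_A}c_A[j]$ fails. We look for a step that converges whether or
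not its $\kappa$ is armed.

\subcase{condition (i) fails} Then $c_A[j]$ is a variable $y$ that does not
occur in $c[j]$. The step $\mathsf{check}(j,y)$ converges by Lemma~\ref{l:read}.
Only checks precede it, and we conclude by $(*)$.

\subcase{condition (ii) fails} Let $c'\in\act(c_A[j])$ be a call that is not
covered. In particular $\hd(c')\trianglelefteq_{k_A-1}c'$ fails, so $A$ has
dives for $j$ and $c'$. Let $\ell$ be the number of occurrences of $x$ in $c$,
so that $1\leq\ell\leq B$. By (S2), no child of $A$ of level at most $\ell$ is
in $\LL$. By $(*)$, it is therefore enough to find one dive of level $\ell$ that
converges.

Among the $B+1$ children created for $\ell$, $j$ and $c'$, there is one, $A'$,
such that no probe of a test in the subtree of $A'$ occurs in $c$. Let $\vec b$
list its probes, with payload $\kappa$, and put
\[
\LL'=\LL\cup\{A''\mid\tg(A'')=A'\}.
\]
By (T5), $\LL'$ is closed under taking ancestors. We claim that every call of
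$c[j]\bullet\vec b$ is $\LL'$-secure. Lemma~\ref{l:preserve} gives (S1) and (S2)
for the tests in $\LL$. Condition (S3) holds because any new armed occurrence is
one of a probe of $A'$. It remains to check (S1) and (S2) for the new tests.
\begin{itemize}
\item Consider $A'$. The list $\vec b$ is fresh for $c[j]$ and $c_A[j]$, so
  $c[j]\bullet\vec b$ does not cover $c_{A'}$ at depth $k_{A'}$. This gives
  (S1). The probe $x$ occurs at most $\ell-1$ times in $c[j]\bullet\vec b$, and
  $\ell_{A'}=\ell$. This gives (S2).
\item Consider $A''\neq A'$ with target $A'$. By (T2), $\Supp(c_{A''})$ contains
  a probe of $A''$. This probe does not occur in $c[j]\bullet\vec b$. Since
  $k_{A''}=L$, Lemma~\ref{l:sim}(2) gives (S1). Since $\ell_{A''}=B+1$,
  condition (S2) holds for every small call.
\end{itemize}
By the induction hypothesis, all calls of $c[j]\bullet\vec b$ are defined. So
$\mathsf{dive}(j,A')$ converges.
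\end{proof}

\begin{prop}[Separation]\label{p:sep}
Under the assumptions of this section, one can compute a context $\mathtt C$
such that $\ctx t\in\SN$ and $\ctx u\notin\SN$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:adequacy}, $p_0=\lambda g.\,g\Delta\Delta$ is defined and armed.
Decorate every free variable of $fV$ and $fV'$ with $p_0$. By
Lemma~\ref{l:diverge}, the call $c_0$ is undefined, and hence so is $fV'$.

Let $\LL$ be the set of tests whose target is the root. Every call of $fV$ is
$\LL$-secure. Condition (S3) is clear, and (S2) follows from (T5). Condition
(S1) holds for the root by the choice of $c_0$. For the other tests in $\LL$ it
follows from (T2) and Lemma~\ref{l:sim}(2), since their probes do not occur in
$fV$. So $fV$ is defined, by Lemmas~\ref{l:converge} and~\ref{l:laws-sound}.

Let $x_1,\dots,x_n$ be the probes of the root, and let $\mathtt C$ be
\[
(\lambda x_1\dots x_n.\,f\diamond)\,(P_{x_1}p_0)\dots(P_{x_n}p_0),
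\]
with $\top$ replaced everywhere by a fresh variable. Under $\rho_\top$, the
terms $\ctx t$ and $\ctx u$ have the values of the decorated terms $fV$ and
$fV'$. We conclude by Lemma~\ref{l:adequacy}.
\end{proof}

\section{Equivalent Notions of Preservation}\label{s:equiv}

In this section we assemble the previous results. We then apply them to other
models, to rule schemes, and to generalized applications.

\subsection{The Main Theorem}

\begin{thm}[Characterization]\label{t:main}
For pure terms $t$ and $u$, the following are equivalent.
\begin{enumerate}
\item $t\lesssim u$.
\item $\Gamma\vdash t:\sigma$ implies $\Gamma\vdash u:\sigma$, for all $\Gamma$
  and $\sigma$. Equivalently, $\sem t_\rho\subseteq\sem u_\rho$ for all $\rho$.
\end{enumerate}
If $t\in\SN$, they are also equivalent to each of the following.
\begin{enumerate}\setcounter{enumi}{2}
\item $t\sqsubseteq u$.
\item $u\in\SN$, and $fV$ covers every call of $fV'$ at depth $L$. Here $V$ and
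  $V'$ are the canonical terms computed from $t$ and $u$, the variable $f$ is
  fresh, and $L=\max(|V|,|V'|)$.
\end{enumerate}
In particular, $\lesssim$ is decidable on $\SN$.
\end{thm}
\begin{proof}
The two forms of (2) agree, because $\Gamma\vdash t:\sigma$ iff
$\sigma\in\sem t_\rho$ for $\rho(x)={\uparrow}\Gamma(x)$. Condition (2) is
closed under contexts, so it implies (1) by Lemma~\ref{l:adequacy}. If
$t\notin\SN$, then (1) and (2) both hold vacuously.

Let $t\in\SN$. Then (1) implies (4), by the empty context and
Proposition~\ref{p:sep}. Next, (4) implies (3) by Proposition~\ref{p:derivable},
and (3) implies (2) by Lemma~\ref{l:laws-sound}. Finally, the covering condition
in (4) is decided by the finite recursion of Definition~\ref{d:sim}.
\end{proof}

The particular model plays no role. Let $\mathcal E$ be any complete lattice
isomorphic to the lattice of its strict continuous self-maps. Interpret terms in
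$\mathcal E$ in the usual way, with variables ranging over the elements other
than $\bot$. Call $\mathcal E$ \textbf{adequate} if the closed pure terms that
denote $\bot$ are exactly those outside $\SN$.

\begin{cor}[Full abstraction]\label{c:models}
If $\mathcal E$ is adequate, then $t\lesssim u$ iff
$\sem t^{\mathcal E}_\rho\leq\sem u^{\mathcal E}_\rho$ for all $\rho$.
\end{cor}
\begin{proof}
From right to left, close $\ctx t$ and $\ctx u$ by abstractions and use
adequacy. Conversely, let $t\lesssim u$. If $t\notin\SN$, then the closure of
$t$ denotes $\bot$, and so does $t$ under every $\rho$. If $t\in\SN$, then
$t\sqsubseteq u$. The lattice $\mathcal E$ satisfies (D1) to (D3), with $\top$
its greatest element, and the proof of Lemma~\ref{l:laws-sound} uses nothing
else.
\end{proof}

Bergstra and Klop~\cite{BK82} call a redex \emph{perpetual} if contracting it,
in any context, preserves the existence of an infinite reduction. For the redex
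$(\lambda x.s)r$, this means $\{r/x\}s\lesssim(\lambda x.s)r$.

\begin{cor}
It is decidable whether a strongly normalizing redex is perpetual.
\end{cor}

The next lemma lets us pass from single replacements to rules.

\begin{lem}\label{l:subst}
Let $t\lesssim u$ and $\fv(u)\subseteq\fv(t)$. Then
$\{s/y\}t\lesssim\{s/y\}u$ for every pure $s$.
\end{lem}
\begin{proof}
We may assume $y\in\fv(t)$, and we use Theorem~\ref{t:main}(2). If $\sem s_\rho$
is defined, evaluate $t$ and $u$ under $\rho[y:=\sem s_\rho]$. Otherwise
$\sem{\{s/y\}t}_\rho=\bot$, by induction on $t$.
\end{proof}

Consider a rule scheme $l\mapsto r$ whose metavariables are written as free
variables, applied to the bound variables on which they may depend. Suppose that
$l,r\in\SN$ and $\fv(r)\subseteq\fv(l)$. Up to $\equiv$, the instances of the
scheme are obtained by substituting abstractions for these free variables. By
Lemma~\ref{l:subst}, all instances are sound iff $l\lesssim r$. So soundness of
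such a scheme is decidable.

\subsection{Consequences for $\Lambda J$ and $\lambda J_n$}

The two calculi share the terms $t,u,r::=x\mid\lambda x.t\mid t(u,y.r)$. They
are translated to pure $\lambda$-terms by $x^\square=x$,
$(\lambda x.t)^\square=\lambda x.t^\square$ and
\[
t(u,y.r)^\square=
\bigl(\lambda y_2.(\lambda y_1.\{y_1y_2/y\}r^\square)\,t^\square\bigr)\,u^\square
\qquad\text{with $y_1,y_2$ fresh.}
\]
We use the following result of~\cite[Sections 6.1 and 6.2]{EKP24}: a term $t$ is
strongly normalizing in $\Lambda J$ iff it is so in $\lambda J_n$, iff
$t^\square\in\SN$. The two calculi therefore induce the same preorder
$\lesssim_J$, defined like $\lesssim$ but with their own contexts. The
translation preserves free variables, and law $(\beta)$ gives
\begin{equation}\label{e:gapp}
t(u,y.r)^\square\equiv u^\square;\,t^\square;\,\{t^\square u^\square/y\}r^\square .
\end{equation}

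\begin{thm}\label{t:J}
Let $t$ and $u$ be terms with generalized applications, with $t$ strongly
normalizing. Then $t\lesssim_Ju$ iff $t^\square\sqsubseteq u^\square$ and
$\fv(u)\subseteq\fv(t)$. In particular, $\lesssim_J$ is decidable on strongly
normalizing terms.
\end{thm}
\begin{proof}
By Theorem~\ref{t:main}, we may replace $\sqsubseteq$ by $\lesssim$ in the
statement.

For the ``if'' direction, the relation ``$t^\square\lesssim u^\square$ and
$\fv(u)\subseteq\fv(t)$'' is closed under all term constructors. For the
component $r$ of a generalized application this is Lemma~\ref{l:subst}. Every
other position translates to a context of the $\lambda$-calculus. The cited
result then gives $t\lesssim_Ju$.

Conversely, let $t\lesssim_Ju$. Given a context $\mathtt C$ of the
$\lambda$-calculus, let $\mathtt C^\circ$ be obtained by writing each
application $sr$ as $s(r,z.z)$. By~\eqref{e:gapp} and $r;s;sr\equiv sr$, we have
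$(\mathtt C^\circ\langle t\rangle)^\square\equiv\ctx{t^\square}$, and likewise
for $u$. Hence $t^\square\lesssim u^\square$.

Suppose now that $y\in\fv(u)\setminus\fv(t)$. Let $\delta=\lambda x.x(x,z.z)$,
so that $\delta^\square\equiv\Delta$. By~\eqref{e:gapp}, the translation of
$\delta(\delta,y.t)$ has the same value as $t^\square$. The translation of
$\delta(\delta,y.u)$ has value $\bot$, because $\delta^\square\delta^\square$ is
substituted for a variable that occurs. By Lemma~\ref{l:adequacy}, this
contradicts $t\lesssim_Ju$.
\end{proof}

\begin{exa}
Consider the rule $\pi$. We omit the symbol $\square$, and put $r_1=\{tu/x\}r$
and $s=u;t;r_1$. By~\eqref{e:gapp}, the two sides of $\pi$ are equivalent to
\[
u';\,s;\,\{su'/y\}r'
\qquad\text{and}\qquad
u;\,t;\,u';\,r_1;\,\{r_1u'/y\}r' .
\]
Both have value $\bot$ unless $u$ and $t$ are defined, and in that case $s$ and
$r_1$ have the same value. So $\pi$ is sound in both directions. The first term
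repeats the prefix $u;t$ at every occurrence of $y$, while the second does not.
This difference is behind the failure of quantitative subject reduction for
$\pi$ observed in~\cite{EKP24}.
\end{exa}

\section{Conclusion}\label{s:concl}

\paragraph{Contributions.}
Preservation of intersection types is a necessary and sufficient condition for a
replacement to preserve strong normalization. For strongly normalizing terms,
every sound replacement follows from nine laws, and soundness is decidable. Only
two of the laws, (left) and (right), are permutations. The same theory, with a
condition on free variables, describes $\Lambda J$ and $\lambda J_n$.

\paragraph{Related works.}
The closest work is that of Honsell and Lenisa~\cite{HL99}. They study the
equivalence induced by $\lesssim$, introduce the model used here, and give
coinductive characterizations of the equivalence. Our disagreement with their
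negative statement is described in the introduction. Earlier, they obtained a
fully abstract model of strict functions for the
$\lambda I$-calculus~\cite{HL93}, where no computation can be discarded. For
head normalization, full abstraction is due to Hyland~\cite{Hyl76} and
Wadsworth~\cite{Wad76}. For weak normalization it is due to Coppo,
Dezani-Ciancaglini and Zacchi~\cite{CDZ87}, whose model has the same two type
equations. The type system of Section~\ref{s:types} is also studied
in~\cite{DHM05}, and Tatsuta and Dezani-Ciancaglini~\cite{TD06} characterize
persistent strong normalization with it. Lattices of saturated sets are applied
to recursive type theories in~\cite{DDGH26}.

Bergstra and Klop~\cite{BK82} characterize perpetual redexes by a condition that
quantifies over substitutions. Law (left) is a case of one of Regnier's
$\sigma$-rules~\cite{Reg94}, and (right) is a case of the associativity rule
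studied in~\cite{ES11,Dav11}. These papers, like~\cite{AK12,EKP24}, prove
termination of $\beta$ \emph{together with} particular rules, which our results
do not imply. Canonical terms come from Klop~\cite{Klo80}.
Definition~\ref{d:sim} is in the style of normal form bisimulation~\cite{Las05}.
Lemma~\ref{l:read} adapts the use of terms of large arity in the B\"ohm-out
technique~\cite[Chapter 10]{Bar84}.

\paragraph{Future work.}
The quantitative analogue of Theorem~\ref{t:main} is left open. One would like
to know whether non-idempotent types characterize the replacements that change
the cost of normalization by at most a constant factor. This would give an
operational meaning to the distinction between $\pi$ and $\mathrm{p2}$ drawn
in~\cite{EKP24}. We also leave open the exact complexity of $\lesssim$ on
canonical terms.

\end{document}
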